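\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Le}{\mathcal L}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A slab theorem for non-convex ancient solutions]{A slab theorem for non-convex ancient solutions to the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study embedded ancient solutions to the mean curvature flow in $\R^{n+1}$ which have finite entropy and whose curvature decays at the type I rate on parabolic balls. No convexity is assumed. We show that either no blow-down is flat, or the solution lies in a slab and converges as $t\to-\infty$, faster than any power of $|t|$, to finitely many parallel hyperplanes. The proof rests on an inequality for integral varifolds of any dimension and codimension: near a plane of arbitrary multiplicity, the signed area excess dominates the tilt excess.
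\end{abstract}

\maketitle

\section{Introduction}

Let $F:M^n\times(-\infty,0]\to\R^{n+k}$ be a smooth family of immersions, proper on compact time intervals, which satisfies
\begin{equation}\label{mcf}
\frac{\partial F}{\partial t}=H,
\end{equation}
where $H$ is the mean curvature vector. The immersed submanifolds $M_t$ form an ancient solution to the mean curvature flow. The solution has \emph{finite entropy} if the area of $M_t$ in any ball of radius $r$ is at most $Cr^n$, uniformly in $t$. By Huisken's monotonicity formula \cite{Hu}, the rescalings
\[
\bar M_\sigma=\frac{M_t}{\sqrt{-t}},\qquad \sigma=-\log(-t),
\]
then subconverge as measures, when $\sigma\to-\infty$, to self-shrinkers. These are the \emph{blow-downs} of the solution. We call a blow-down \emph{flat} if it is a plane with some multiplicity $m\ge1$.

Daskalopoulos, Hamilton and Sesum \cite{DHS} showed that the compact convex ancient solutions in $\R^2$ are the contracting circles and the Angenent ovals. An oval has a double line as its blow-down, and it stays in a strip. X.-J. Wang \cite{Wa} found that this alternative persists in all dimensions: a convex ancient solution either sweeps out all of space or lies in a slab. For non-static convex solutions the second case occurs exactly when the rescalings converge smoothly to a double hyperplane \cite{BLL}. The solutions whose blow-down is a round cylinder have been classified by Bamler and Lai \cite{BL}.

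Much less is known about flat blow-downs without convexity. Angenent and You \cite{AY} constructed embedded ancient curves asymptotic to any finite family of parallel lines. Choi, Seo, Su and Zhao \cite{CSSZ1,CSSZ2} proved that an embedded ancient curve of finite entropy with a flat blow-down converges backward in time to parallel lines, and they went on to classify such curves. Their analysis of vertices and fingers is particular to curves. In higher dimensions there are many examples in slabs \cite{BLT,MY}, and restrictions on the convex hull \cite{CM}. Our purpose is to prove the slab theorem, and to identify the backward limit, in every dimension and for every multiplicity.

Let $A$ be the second fundamental form. We say that an ancient solution is
\begin{itemize}
\item of \emph{type I} if $\limsup_{t\to-\infty}\sup_{M_t}|t||A|^2<\infty$;
\item \emph{locally of type I} if $\limsup_{t\to-\infty}\sup_{M_t\cap B_{R\sqrt{-t}}}|t||A|^2<\infty$ for each fixed $R$.
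\end{itemize}
The second condition says that the convergence to the blow-downs is smooth on each sheet. It imposes nothing outside the parabolic balls. The Angenent ovals satisfy it, although they are of type II. So do all convex solutions in slabs \cite{BLL} and all embedded plane curves of finite entropy \cite{CSSZ1}.

Our main result is the following.

\begin{thm}\label{thm-main}
Let $M_t\subset\R^{n+1}$ be an embedded ancient solution to \eqref{mcf} which has finite entropy and is locally of type I. Then
\begin{itemize}
\item either no blow-down is flat,
\item or there are numbers $a_1\le\dots\le a_m$ such that, after a rotation,
\[
M_t\subset\R^n\times[a_1,a_m]\qquad\text{for all }t\le0 .
\]
For each $R$ and all sufficiently negative $t$, the part of $M_t$ over $\{|x|<R\sqrt{-t}\}\subset\R^n$ consists of the graphs of $m$ functions $U^i$, and
\begin{equation}\label{rate}
|U^i(x,t)-a_i|\le C(R,q)\,|t|^{-q}\qquad\text{for every }q .
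\end{equation}
\end{itemize}
\end{thm}

\begin{cor}\label{cor-slab}
A solution as in Theorem \ref{thm-main} lies in a slab if and only if one of its blow-downs is flat. In that case the blow-down is unique.
\end{cor}

Any numbers $a_1<\dots<a_m$ occur, as one sees from the products of the curves of \cite{AY} with $\R^{n-1}$. For $n\ge2$ the curvature condition cannot be dropped: the product of a catenoid with $\R^{n-2}$ has a flat blow-down and lies in no slab. The theorem classifies the backward limits. It stops short of classifying the solutions with a given limit.

Embeddedness and codimension one are used only to obtain a first, sublinear, bound on the height. Write points of $\R^n\times\R^k$ as $(x,y)$.

\begin{thm}\label{thm-codim}
Let $M_t\subset\R^n\times\R^k$ be an immersed ancient solution which has finite entropy and is locally of type I. Suppose that for some $\alpha\in(0,1)$
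\begin{equation}\label{growth}
|y|\le C\,(1+|x|+\sqrt{-t})^{\alpha}\qquad\text{on }M_t,\quad t\le0 .
\end{equation}
Then there are $a_1,\dots,a_m\in\R^k$ such that $M_t\subset\R^n\times\operatorname{conv}\{a_1,\dots,a_m\}$ for all $t\le0$, and the $m$ sheets satisfy \eqref{rate}. In particular the solution lies in an affine subspace of dimension at most $n+m-1$.
\end{thm}

The last assertion may be compared with the bound of Colding and Minicozzi \cite{CoM}, by a dimensional constant times the entropy, which holds for all ancient solutions.

The difficulty in both theorems lies outside the parabolic balls. There the sheets may be joined by any number of small necks, and necks can make the height unbounded, as they do on the catenoid. To rule this out we show that, to leading order, tilt always costs area. This is clear for a union of graphs. It is not clear in the presence of necks, because each neck also removes area from the sheets that it joins.

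Let $V$ be an integral $n$-varifold in $U\times\R^k$, where $U\subset\R^n$ is open, with weight $\mu$ and generalized mean curvature $H\in L^2(\mu)$. Put $\pi(x,y)=x$, assume that $\pi_\#\mu$ is locally finite, and define measures on $U$ by
\[
e=\pi_\#\mu-m\Le^n,\qquad \tau=\pi_\#(|\nabla y|^2\mu),\qquad h=\pi_\#(|H|^2\mu).
\]
Here $\nabla$ is the tangential gradient. Thus $e$ is the signed area excess and $\tau$ is the tilt excess.

\begin{thm}\label{thm-excess}
There are positive constants $c$ and $C$, depending only on $n,k,m$, with the following property. Let $V_j$ be integral varifolds as above such that $e_j\to0$ weakly in $U$ and
\[
\tau_j(U)+h_j(U)\le\E_j,\qquad 0<\E_j\to0 .
\]
Then $|e_j|(K)\le C\E_j$ for each compact $K\subset U$ and large $j$, and
\begin{equation}\label{coercive}
\liminf_{j\to\infty}\frac1{\E_j}\Big(\int\phi\,de_j-c\int\phi\,d\tau_j\Big)\ge0
\qquad\text{for all }0\le\phi\in C_c(U).
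\end{equation}
\end{thm}

The bound on $|e_j|$ is familiar from the Lipschitz approximations of Allard and Brakke \cite{Al1,Br}. The new assertion is \eqref{coercive}. It assumes no orientation, stability or minimizing property, and it allows the tilt to concentrate. Its proof uses a singular integral argument modeled on Allard's strong constancy lemma \cite{Al2} and on the work of De Philippis and Rindler \cite{DR}, and a dimension reduction in the spirit of Lin's analysis of defect measures \cite{Lin}. For recent work on the regularity of varifolds of higher multiplicity, which is not used here, see \cite{BMW,OA}.

The paper is arranged as follows. Section \ref{sec-excess} contains the proof of Theorem \ref{thm-excess}. In Section \ref{sec-lyap} we use it to show that the Gaussian integral of $e$ is a coercive and almost monotone functional. In Section \ref{sec-limit} we determine the backward limit and prove Theorem \ref{thm-codim}. In Section \ref{sec-emb} we verify \eqref{growth} for embedded hypersurfaces, which gives Theorem \ref{thm-main} and Corollary \ref{cor-slab}.

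\section{The area excess and the tilt}\label{sec-excess}

We use two standard facts. A sequence of integral varifolds with locally bounded mass and first variation subconverges to an integral varifold \cite[6.4]{Al1}. The generalized mean curvature of an integral varifold is normal almost everywhere \cite[5.8]{Br}.

It is convenient to prove Theorem \ref{thm-excess} for varifolds in $U\times\T^k$, where $\T^k=\R^k/\mathbb Z^k$. This implies the stated version: pushing forward by the covering map preserves integrality, $e$ and $\tau$, and by Jensen's inequality it does not increase $h$. For the same reason we may rescale by $(x,y)\mapsto2^i(x-x_0,y)$, $i\ge0$, and remain in $\R^n\times\T^k$. No mass can escape in the $y$ direction when we pass to limits.

Let $\mathbf T$ be the nonnegative $n\times n$ matrix defined at points of $V$ by $\mathbf T(v,v)=|(v,0)^\perp|^2$. Its trace is $|\nabla y|^2$. Put
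\[
\theta=\pi_\#\mu,\qquad T=\pi_\#(\mathbf T\mu),\qquad S=T-eI,\qquad \nu=\tau+|e| .
\]
The tangential divergence of a horizontal field $Z(x)$ is $\dv Z-\mathbf T:DZ$. Since $H$ is normal, the first variation formula gives
\begin{equation}\label{div}
|\dv S|(B)\le\tau(B)^{1/2}\,h(B)^{1/2}\qquad\text{for open }B\subset U .
\end{equation}
The Jacobian of $\pi$ on $V$ is $J=\det(I-\mathbf T)^{1/2}$, so $\frac1{2n}|\nabla y|^2\le1-J\le|\nabla y|^2$. By the area formula $\pi_\#(J\mu)=N\Le^n$ for an integer valued function $N$. Hence
\begin{equation}\label{area}
\frac1{2n}\,\tau\le\theta-N\Le^n\le\tau .
\end{equation}
In particular, a stationary varifold with $\tau=0$ over a connected set has $\theta=q\Le^n$ for an integer $q$.

\begin{lem}\label{lem-int}
There is $\delta=\delta(n,k,m)\in(0,\frac14)$ with the following property. If $r=2^{-i}\le1$, $\theta(B_r)\le(m+1)|B_r|$ and $\tau(B_r)+r^2h(B_r)\le\delta|B_r|$, then for some integer $q$
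\[
\Big|\frac{\theta(B_s)}{|B_s|}-q\Big|\le\frac14\qquad\text{for all }s\in[r/4,r/2].
\]
\end{lem}

\begin{proof}
Rescale to $r=1$. A sequence of counterexamples with $\delta\to0$ subconverges to a stationary integral varifold with $\tau=0$. The limit has $\theta=q\Le^n$, which is a contradiction.
\end{proof}

All cubes are half-open. We write $Q_0$ for the unit cube, $\ell(Q)$ for the side of $Q$, and $\partial_\beta Q$ for the set of points of $Q$ within distance $\beta\ell(Q)$ of its boundary. The next lemma concerns arbitrary measures. It says that a matrix measure with bounded divergence cannot concentrate in the direction of an invertible matrix.

\begin{lem}\label{lem-cz}
Given $M,\eps>0$ there is $\eta>0$ with the following property. Let $\nu$ be a nonnegative measure and $S$ a matrix valued measure on $Q_0$ with $|S|\le M\nu$ and $\nu(Q_0)+|\dv S|(\operatorname{int}Q_0)\le M$. Let $P$ be a matrix with $\|P\|\le M$ and $\|P^{-1}\|\le1/\eps$. Suppose that $Q_l\subset Q_0$ are disjoint cubes with
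\[
\sum_l|Q_l|+\nu\Big(Q_0\setminus\bigcup_lQ_l\Big)+\sum_l|S(Q_l)-P\nu(Q_l)|\le\eta .
\]
Then $\nu(Q_0\setminus\partial_\eps Q_0)\le\eps$.
\end{lem}

\begin{proof}
Take a sequence of such data with $\eta\to0$, and fix $0\le\zeta\in C_c^\infty(\operatorname{int}Q_0)$. It suffices to show that the mass of $f=\zeta\nu$ tends to zero. After doubling $\eta$ we may assume that each family of cubes is finite.

Let $x_l$ be the center of $Q_l$, and let $b_l$ be the restriction to $Q_l$ of
\[
\zeta(x_l)\Big(S-\frac{S(Q_l)}{\nu(Q_l)}\,\nu\Big),
\]
with $b_l=0$ if $\nu(Q_l)=0$. The $b_l$ have integral zero, and the sum of their masses is bounded. Since the diameters of the cubes tend to zero,
\[
\zeta S=Pf+B,\qquad B=B_0+\sum_lb_l,
\]
where the mass of $B_0$ tends to zero. The mass of $g=\dv(\zeta S)$ is bounded. We mollify these measures at a scale much smaller than all the cubes, keeping the notation, so that $b_l$ is supported in $2Q_l$.

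We have $Df=P^{-1}(g-\dv B)$. Convolving with the gradient of the fundamental solution of the Laplacian gives
\[
f=f_0+\mathcal KB .
\]
Here $|f_0|\le C|x|^{1-n}*|g|$, so $f_0$ is bounded in $L^p_{loc}$ for some $p>1$. The operator $\mathcal K$ is a combination, with bounded coefficients, of second order Riesz transforms.

By the weak $(1,1)$ inequality \cite[Ch.~II]{St}, $\mathcal KB_0\to0$ in measure. Since $b_l$ has integral zero, for large $L$ we have
\[
\int_{\R^n\setminus LQ_l}|\mathcal Kb_l|\le\frac CL\int|b_l| .
\]
For each fixed $L$ the measure of $\bigcup LQ_l$ tends to zero. Therefore $\mathcal KB\to0$ in measure. Also $f\to0$ in measure, because its integral outside $\bigcup2Q_l$ tends to zero. Thus $f_0\to0$ in measure, and hence in $L^1_{loc}$.

Finally, fix $\chi\in C_c^\infty(\R^n)$ equal to one on $Q_0$. Then $\mathcal K^*\chi$ is bounded in $C^1$, and using once more that the $b_l$ have integral zero we get
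\[
\int f=\int\chi f_0+\int B:\mathcal K^*\chi\longrightarrow0 .\qedhere
\]
\end{proof}

We now fix a sequence as in Theorem \ref{thm-excess} and omit the index $j$. We may assume $0\le\phi\le1$. Let $K\subset U$ be any compact set containing $\spt\phi$ in its interior. For the rest of this section $C$ depends only on $n,k,m$. Put
\[
\omega=\tau+\E^{1/n}h ,
\]
extended by zero outside $U$. For $\lambda>0$ let $\Omega_\lambda$ be the union of all open balls $B$ with $\omega(B)>\lambda|B|$.

For $z\in Q_0$ consider the dyadic grid translated by $z$. Let $\W_\lambda$ be the family of maximal cubes $Q$ of this grid with $3Q\subset\Omega_\lambda$. These cubes partition $\Omega_\lambda$, and
\begin{equation}\label{whitney}
\ell(Q)\le\dist(x,\R^n\setminus\Omega_\lambda)\le4\sqrt n\,\ell(Q)\qquad\text{for }x\in Q .
\end{equation}
If $\lambda<\lambda'$, each cube of $\W_{\lambda'}$ lies in a cube of $\W_\lambda$. Put $Z_{\lambda,\beta}=\bigcup_{Q\in\W_\lambda}\partial_\beta Q$.

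\begin{lem}\label{lem-whitney}
There is $C_1=C_1(n,k,m)$ such that the following hold for each fixed $\lambda\in(0,\delta]$, if $j$ is large.
\begin{enumerate}
\item[(i)] $\lambda|\Omega_\lambda|\le5^n\E$ and $\lambda\int_{\Omega_\lambda}\phi\,dx\le5^n\int\phi\,d\tau+o(\E)$.
\item[(ii)] $\frac1{2n}\tau\le e\le\tau$ on $K\setminus\Omega_\lambda$.
\item[(iii)] If $Q\in\W_\lambda$ meets $K$, then $\nu(Q)\le C_1\lambda|Q|$ and $\ell(Q)^2h(Q)\le o(1)\lambda|Q|$, uniformly in $Q$ and $z$. Moreover $\nu(K)\le C\E$.
\item[(iv)] For each $x$, the set of $z\in Q_0$ for which $x\in Z_{\lambda,\beta}$ has measure at most $C\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The balls which make up $\Omega_\lambda$ have radius at most $C(\E/\lambda)^{1/n}\to0$. So (i) follows from the Vitali covering lemma and the uniform continuity of $\phi$. It also shows that
\begin{equation}\label{side}
\ell(Q)\le5(\E/\lambda)^{1/n}\qquad\text{for }Q\in\W_\lambda .
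\end{equation}

Fix a dyadic $r_0\le1$ with $3r_0<\dist(K,\partial U)$, and let $x\notin\Omega_\delta$ be within distance $r_0$ of $K$. For $r\le r_0$ we have
\[
(\tau+r^2h)(B_r(x))\le\delta|B_r| .
\]
Indeed, if $r^2\le\E^{1/n}$ the left side is at most $\omega(B_r(x))$, and otherwise it is at most $\E\le\E^{1/2}r^n$. By weak convergence the inequality
\begin{equation}\label{ratio}
\Big|\frac{\theta(B_r(x))}{|B_r|}-m\Big|\le\frac14
\end{equation}
holds for $r\in[r_0/2,r_0]$. Applying Lemma \ref{lem-int} at the radii $r_0,r_0/2,\dots$ in turn, we obtain it for all $r\le r_0$. By \eqref{area} the averages of $N$ over these balls are within $\frac12$ of $m$. Hence $N=m$ at almost every such $x$, and \eqref{area} gives (ii), even on the $r_0$-neighborhood of $K$.

Let $Q\in\W_\lambda$ be within distance $r_0/2$ of $K$. By \eqref{whitney} there is a point outside $\Omega_\lambda$ within distance $C\ell(Q)$ of $Q$. Hence $\omega(B)\le C\lambda|B|$ for every ball $B$ which meets $Q$ and has radius at least $\ell(Q)$. In particular $\omega(Q)\le C\lambda|Q|$, and with \eqref{side} this gives the bound for $h(Q)$. We also obtain
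\[
|Q\cap\Omega_\delta|\le C\lambda\delta^{-1}|Q| .
\]
This is trivial unless $\lambda/\delta$ is small. In that case only balls of radius less than $\ell(Q)$ contribute to $Q\cap\Omega_\delta$, and the Vitali lemma applies.

The set $Q\cap\Omega_\delta$ is a union of cubes $Q'\in\W_\delta$, and each has $|e|(Q')\le C|Q'|$ by \eqref{whitney} and \eqref{ratio}. Thus
\[
|e|(Q)\le\tau(Q)+C|Q\cap\Omega_\delta|\le C\lambda|Q| .
\]
Summing over cubes and using (i) and (ii), we get $\nu(K)\le C\E$. This proves (iii).

The set $\Omega_\lambda$ does not depend on $z$. By \eqref{whitney}, the side of the cube containing $x$ takes at most $C$ values as $z$ varies. For each value $\ell$, the set of $z$ for which $x$ is within $\beta\ell$ of a face of the grid of mesh $\ell$ has measure at most $2n\beta$. This proves (iv).
\end{proof}

Let $\kappa(Q)$ be the least eigenvalue of the matrix $T(Q)$, and let $\phi_Q=\inf_Q\phi$. We will bound $e$ from below in two ways. The first bound is useful where the tilt involves all directions.

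\begin{lem}\label{lem-first}
Fix $\gamma\in(0,\delta]$ and $\eps>0$. For large $j$ there is a set of $z\in Q_0$ of measure at least $\frac23$ for which
\[
\int\phi\,de\ge\sum_{Q\in\W_\gamma}\phi_Q\,\kappa(Q)-C\eps\E .
\]
\end{lem}

\begin{proof}
Let $L$ be a large integer, independent of $j$, and put $\lambda_i=\gamma L^{i-L}$ for $0\le i\le L$. By Lemma \ref{lem-whitney}(iv), for a set of $z$ of measure at least $\frac23$ we have
\[
\sum_{i<L}\nu(K\cap Z_{\lambda_i,\eps})\le CL\eps\E .
\]
Fix such a $z$. Let $X\subset K$ be the union of the cubes of $\W_{\lambda_0}$ which meet $\spt\phi$. Let $\W^i$ consist of the cubes of $\W_{\lambda_i}$ contained in $X$, and let $X_i$ be their union.

The density $s=dS/d\nu$ is bounded by $C$. Define $s_i$ to be $S(Q)/\nu(Q)$ on each $Q\in\W^i$ with $\nu(Q)>0$, and to be $s$ on $X\setminus X_i$. Then $(s_i)$ is a martingale in $L^2(X,\nu)$, so
\[
\sum_{i<L}\Big(\int_X|s_{i+1}-s_i|^2\,d\nu+\nu(X_i\setminus X_{i+1})\Big)\le C\E .
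\]
For $Q\in\W^i$ put
\[
d(Q)=\int_Q|s_{i+1}-s_i|\,d\nu+\nu(Q\setminus X_{i+1})+\lambda_i|Q\cap X_{i+1}| .
\]
Since $\lambda_i|X_{i+1}|\le5^n\E/L$, we can choose $i<L$ such that
\begin{equation}\label{pigeon}
\sum_{Q\in\W^i}d(Q)\le CL^{-1/2}\E,\qquad \nu(K\cap Z_{\lambda_i,\eps})\le C\eps\E .
\end{equation}

Let $Q\in\W^i$ with $\nu(Q)>0$, and consider the symmetric matrix $P=S(Q)/\nu(Q)$. Suppose first that $P$ has an eigenvalue in $(-\eps,\eps)$. Then $e(Q)$ is within $\eps\nu(Q)$ of an eigenvalue of $T(Q)$, so
\[
e(Q)\ge\kappa(Q)-\eps\nu(Q).
\]

Suppose next that $\|P^{-1}\|\le1/\eps$. Map $Q$ to $Q_0$ and divide $S$ and $\nu$ by $\lambda_i|Q|$. By \eqref{div} and Lemma \ref{lem-whitney}(iii), the bounds of Lemma \ref{lem-cz} hold with $M=M(n,k,m)$. Let $\eta$ be given by that lemma. If $d(Q)\le\eta\lambda_i|Q|$, we apply it with the cubes of $\W^{i+1}$ contained in $Q$. Otherwise $\nu(Q)\le C_1d(Q)/\eta$. In either case
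\[
\nu(Q)\le\nu(\partial_\eps Q)+\eps\lambda_i|Q|+C_1d(Q)/\eta .
\]
Choose $L$ with $L^{-1/2}\le\eps\eta$. By \eqref{pigeon}, the cubes of this second kind have total $\nu$-measure at most $C\eps\E$. On them we use the trivial bound $e(Q)\ge\kappa(Q)-\nu(Q)$.

On $\spt\phi\setminus X_i$ we have $e\ge0$. By \eqref{side} the oscillation of $\phi$ on each cube tends to zero. Therefore
\[
\int\phi\,de\ge\sum_{Q\in\W^i}\phi_Q\,\kappa(Q)-C\eps\E .
\]
The least eigenvalue is superadditive and $T\ge0$. Hence $\kappa(Q)$ is at least the sum of $\kappa(Q')$ over the cubes $Q'\in\W_\gamma$ contained in $Q$, and the lemma follows.
\end{proof}

Where $\kappa$ is small the varifold is almost a cylinder, and we can use induction on $n$. If $n=1$ put $c'=\frac12$. If $n\ge2$, assume that Theorem \ref{thm-excess} holds in dimension $n-1$ with a constant $c'\le\frac1{2n}$.

\begin{lem}\label{lem-second}
Let $\beta>0$ and $0\le\zeta\in C_c(\operatorname{int}Q_0)$. There are $\gamma\in(0,\delta]$ and $\eta>0$ such that every integral varifold over $Q=\operatorname{int}Q_0$ with
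\[
\nu(Q)\le C_1\gamma,\qquad h(Q)\le\eta,\qquad\kappa(Q)\le\eta
\]
satisfies $\int\zeta\,d(e-c'\tau)\ge-\beta\gamma$.
\end{lem}

\begin{proof}
Suppose not. Fix $\gamma$ and let $\eta\to0$. The counterexamples subconverge to a stationary integral varifold $V_\gamma$ with
\begin{equation}\label{violate}
\nu(Q)\le C_1\gamma,\qquad\int\zeta\,d(e-c'\tau)\le-\beta\gamma ,
\end{equation}
to which some horizontal unit vector $v_\gamma$ is tangent almost everywhere. If $n=1$, then $\tau=0$ and $e$ is an integer multiple of $\Le^1$. For $C_1\gamma<1$ this forces $e=0$, contradicting \eqref{violate}.

Let $n\ge2$. Testing stationarity with the fields $\psi v_\gamma$ shows that the weight of $V_\gamma$ has zero derivative in the direction $v_\gamma$. Since $Q$ is convex, $V_\gamma$ is the restriction of a product $V_\gamma'\times\R v_\gamma$. Here $V'_\gamma$ is a stationary integral $(n-1)$-varifold over the projection of $Q$ along $v_\gamma$, and
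\[
e=e'\times\Le^1,\qquad\tau=\tau'\times\Le^1 .
\]

Let $\gamma\to0$ along a sequence for which $v_\gamma\to v$. After rotations tending to the identity we may assume $v_\gamma=v$. The resulting change in $\zeta$ alters the integral in \eqref{violate} by $o(\gamma)$. On a fixed neighborhood of the projection of $\spt\zeta$, the mass of $|e'|+\tau'$ is $O(\gamma)$. We apply Theorem \ref{thm-excess} in dimension $n-1$ to $V'_\gamma$, with the test function $x'\mapsto\int\zeta(x'+sv)\,ds$. It gives $\int\zeta\,d(e-c'\tau)\ge-o(\gamma)$, contradicting \eqref{violate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-excess}]
The bound on $|e|$ is contained in Lemma \ref{lem-whitney}. Let $\beta>0$, and choose $\zeta$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_0\setminus\partial_\beta Q_0$. Let $\gamma,\eta$ be given by Lemma \ref{lem-second}, and put $C_2=C_1\gamma/\eta$. For large $j$, each $Q\in\W_\gamma$ which meets $K$ satisfies
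\begin{equation}\label{percube}
e(Q)-c'\tau(Q)\ge-\beta\gamma|Q|-\nu(\partial_\beta Q)-C_2\kappa(Q).
\end{equation}
If $\kappa(Q)\le\eta|Q|$, this follows from Lemma \ref{lem-second} after rescaling, in view of Lemma \ref{lem-whitney}(iii). Otherwise it follows from $\nu(Q)\le C_1\gamma|Q|\le C_2\kappa(Q)$.

By Lemma \ref{lem-whitney}, for a set of $z$ of measure at least $\frac23$,
\[
\int_{Z_{\gamma,\beta}}\phi\,d\nu\le C\beta\int_{\Omega_\gamma}\phi\,d\nu\le C\beta\int\phi\,d\tau+o(\E).
\]
Multiply \eqref{percube} by $\phi_Q$ and sum. Using (i) and (ii) of that lemma, we get for these $z$
\[
\int\phi\,de\ge(c'-C\beta)\int\phi\,d\tau-C_2\sum_{Q\in\W_\gamma}\phi_Q\,\kappa(Q)-o(\E).
\]
The constant $C$ does not depend on $\beta$ or $\gamma$. Fix $\beta$ with $C\beta\le c'/2$. This fixes $\gamma$ and $C_2$ in terms of $n,k,m$.

Given $\eps>0$, for each large $j$ there is a $z$ for which both this inequality and that of Lemma \ref{lem-first} hold. Combining them,
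\[
(1+C_2)\int\phi\,de\ge\frac{c'}2\int\phi\,d\tau-CC_2\eps\E-o(\E).
\]
Since $\eps$ is arbitrary, \eqref{coercive} holds with $c=c'/(2+2C_2)$.
\end{proof}

\section{The Lyapunov functional}\label{sec-lyap}

In this section and the next, $M_t$ satisfies the hypotheses of Theorem \ref{thm-codim}. Put $b=(1-\alpha)/2$. By \eqref{growth},
\begin{equation}\label{height}
|y|\le Ce^{b\sigma}(1+|x|)\qquad\text{on }\bar M_\sigma,\quad\sigma\le0 .
\end{equation}
By the interior estimates of Ecker and Huisken \cite{Ec1}, local bounds on $A$ give local bounds on all its derivatives. Hence for each $R$ and very negative $\sigma$, the part of $\bar M_\sigma$ over $\{|x|<R\}$ consists of the graphs of functions $u^1,\dots,u^m$ which tend to zero smoothly as $\sigma\to-\infty$. The number $m$ is the limit of the Gaussian areas. With $\rho(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$, Huisken's formula gives
\begin{equation}\label{huisken}
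\int_{\bar M_\sigma}\rho(x)\,e^{-|y|^2/4}\le m .
\end{equation}

Let $e,\tau,h$ be the measures associated with $\bar M_\sigma$, and write $x^\perp$ for the normal part of $(x,0)$. We define
\[
G(\sigma)=\int\rho\,de=\int_{\bar M_\sigma}\rho-m ,
\]
together with
\[
E=\int\rho\,d\tau,\qquad W=\int(1+|x|^2)\rho\,d\tau,\qquad D=\int_{\bar M_\sigma}\Big|H+\frac{x^\perp}2\Big|^2\rho .
\]

\begin{lem}\label{lem-G}
The function $G$ is locally absolutely continuous, and
\[
G'=-D+\tfrac12E\quad\text{a.e.},\qquad G\le Ce^{2b\sigma}.
\]
\end{lem}

\begin{proof}
Let $\Phi(x,t)=(-4\pi t)^{-n/2}e^{|x|^2/4t}$ be the backward heat kernel of $\R^n$. Huisken's computation gives
\begin{align*}
\frac d{dt}\int_{M_t}\Phi&=-\int_{M_t}\Big|H-\frac{(D\Phi)^\perp}\Phi\Big|^2\Phi
+\int_{M_t}\Big(\Phi_t+\dv_{M_t}D\Phi+\frac{|(D\Phi)^\perp|^2}{\Phi}\Big).
\end{align*}
The last integrand equals $-\Phi\,\mathbf T:D^2\log\Phi=\Phi|\nabla y|^2/(-2t)$. This is the first assertion, written in the original variables. The integrations by parts are justified by cutting off, using the bound on area ratios and the estimate
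\begin{equation}\label{local}
\frac d{dt}\int_{M_t}\psi^2\le-\frac12\int_{M_t}\psi^2|H|^2+2\int_{M_t}|D\psi|^2|\nabla y|^2,\qquad\psi\in C_c^\infty(\R^n).
\end{equation}
By \eqref{huisken} we have $G\le\frac14\int_{\bar M_\sigma}|y|^2\rho$, so the second assertion follows from \eqref{height}.
\end{proof}

To apply Theorem \ref{thm-excess} far from the origin, we need to know that the multiplicity there is still $m$. The next lemma is a form of Brakke's observation \cite{Br} that a hole in a thin flow expands quickly. Fix $\psi\in C_c^\infty(B_1)$ with $\int\psi^2=1$, and put $\psi_r(x)=r^{-n/2}\psi(x/r)$.

\begin{lem}\label{lem-holes}
Let $R=|\sigma|$ and $r=R^{-2}$. Then $\sup_{|x|\le2R}|\psi_r^2*e|\to0$ as $\sigma\to-\infty$.
\end{lem}

\begin{proof}
Consider the solution $e^{\sigma/2}M_{e^{-\sigma}t}$ for $-3\le t\le-\frac13$, with its measures $e_t,\tau_t,h_t$. At $t=-1$ it is $\bar M_\sigma$. Call a quantity negligible if it is $O(R^{-q})$ for every $q$. By \eqref{height}, $|y|$ is negligible where $|x|\le6R$. By \eqref{local}, $\int h_t(B_{5R})\,dt\le CR^n$. The first variation formula for the field $\zeta(x)^2(0,y)$ gives
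\begin{equation}\label{cacc}
\int\zeta^2|\nabla y|^2\le4\int|y|^2|D\zeta|^2+2\int\zeta^2|y||H| .
\end{equation}
Hence $\int\tau_t(B_{4R})\,dt$ is negligible.

Choose $t_1\in[-3,-2]$ and $t_2\in[-\frac12,-\frac13]$ with $h_{t_i}(B_{5R})\le CR^n$. By \eqref{cacc}, $\tau_{t_i}(B_{4R})$ is negligible. Since $De=\dv T-\dv S$, it follows from \eqref{div} that the gradient of $\psi_r^2*e_{t_i}$ is negligible on $B_{3R}$. At the origin this function tends to zero, by the smooth convergence of the sheets. So it tends to zero uniformly on $B_{3R}$. Finally \eqref{local} shows that on this ball
\[
\psi_r^2*e_{t_2}-o(1)\le\psi_r^2*e_{-1}\le\psi_r^2*e_{t_1}+o(1).\qedhere
\]
\end{proof}

From now on $c$ is the constant of Theorem \ref{thm-excess}, $\xi=e^{-\sigma^2/5}$, and we consider only the almost all times at which $D<\infty$.

\begin{lem}\label{lem-weighted}
Let $p=1$ or $p=(\frac12|x|^2-n)_+$. For each $\eps>0$ and all sufficiently negative $\sigma$,
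\[
\int p\rho\,de\ge c\int p\rho\,d\tau-\eps(D+W)-\xi .
\]
\end{lem}

\begin{proof}
We first prove a local inequality. Let $|x_0|\le|\sigma|$ and $r=(1+|x_0|)^{-1}$. Let $\phi\ge0$ vanish outside $B_r(x_0)$ and have Lipschitz constant at most $1/r$. We claim that for sufficiently negative $\sigma$, independently of $x_0$ and $\phi$,
\begin{equation}\label{ball}
\int\phi\,d(e-c\tau)\ge-\eps\,(\tau+r^2h)(B_{3r}(x_0)).
\end{equation}

Take a sequence of counterexamples with $\sigma_j\to-\infty$, and rescale $B_r(x_0)$ to $B_1$. Over $B_3$ the height tends to zero by \eqref{height}, and $e_j\to0$ weakly by Lemma \ref{lem-holes}. We may assume that $\phi_j$ converges uniformly. Let $\E_j=(\tau_j+h_j)(B_3)$. For large $j$ it is positive, since $\E_j=0$ would force $e_j=0$.

If $\E_j$ is bounded away from zero, then $\int\phi_j\,de_j=o(\E_j)$, and $\int\phi_j\,d\tau_j=o(\E_j)$ by \eqref{cacc}. This is a contradiction. If $\E_j\to0$ along a subsequence, we contradict Theorem \ref{thm-excess}, whose bound on $|e_j|$ allows us to replace $\phi_j$ by its limit. This proves \eqref{ball}.

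Now cover $\{|x|\le|\sigma|\}$ by such balls $B_{r_l}(x_l)$, whose triples have bounded overlap. Take functions $\chi_l\ge0$ supported in them, with $|D\chi_l|\le C/r_l$, whose sum is at most one and equals one on $\{|x|\le|\sigma|\}$. On each triple ball, $\rho$ and $1+|x|$ are comparable to their values at the center. So \eqref{ball} applies to $\chi_lp\rho$ divided by $C(1+|x_l|^2)\rho(x_l)$. The errors add up to at most
\[
C\eps\int_{\bar M_\sigma}\big((1+|x|^2)|\nabla y|^2+|H|^2\big)\rho\le C\eps(D+W),
\]
where we used $|x^\perp|\le|x||\nabla y|$. The region $|x|>|\sigma|$ contributes at most $\xi$, by the bound on area ratios.
\end{proof}

\begin{lem}\label{lem-coercive}
For all sufficiently negative $\sigma$,
\begin{equation}\label{hardy}
W\le C(D+E+\xi).
\end{equation}
For each $\eps>0$ and all sufficiently negative $\sigma$,
\begin{equation}\label{GE}
\frac c2\,E\le G+\eps D+2\xi .
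\end{equation}
\end{lem}

\begin{proof}
As in Ecker's weighted inequality \cite{Ec2}, we use the first variation formula for a radial field, here $\rho\,(x,0)$. It gives
\[
\int\Big(\frac{|x|^2}2-n\Big)\rho\,de=-E+\int_{\bar M_\sigma}\Big\langle H+\frac{x^\perp}2,x^\perp\Big\rangle\rho\le\sqrt{DW}.
\]
Over $\{|x|^2\le2n\}$ we have $m$ graphs, so $e\le\tau$ there by \eqref{area}. With $p=(\frac12|x|^2-n)_+$, Lemma \ref{lem-weighted} therefore gives
\[
c\int p\rho\,d\tau\le nE+\sqrt{DW}+\eps(D+W)+\xi .
\]
Since $W\le(2n+1)E+2\int p\rho\,d\tau$, we get \eqref{hardy}. Then \eqref{GE} follows from \eqref{hardy} and Lemma \ref{lem-weighted} with $p=1$.
\end{proof}

Estimate \eqref{hardy} says that when $D+\xi\le E$, most of the tilt lies in the region where the solution is graphical. This makes $G$ almost monotone.

\begin{lem}\label{lem-gap}
For each $\eps\in(0,\frac12)$ and all sufficiently negative $\sigma$,
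\[
D\ge(\tfrac12-\eps)E-\xi .
\]
\end{lem}

\begin{proof}
Suppose that this fails along $\sigma_j\to-\infty$. Then $D+\xi<E$, so $W\le CE$. On the graph of $u=u^i$, with induced metric $g$,
\[
H+\frac{x^\perp}2=\Big(0,\;g^{ab}u_{ab}-\frac12x\cdot Du\Big)^\perp .
\]
Subtract from $u^i$ its average over $B_1$ and divide by $\sqrt E$. The resulting functions are bounded in $W^{1,2}_{loc}$. Since $g$ tends smoothly to the Euclidean metric, they are bounded in $W^{2,2}_{loc}$ by elliptic estimates. A subsequence converges strongly in $W^{1,2}_{loc}$ to functions $v^i$ on $\R^n$.

The bound $W\le CE$ prevents any loss of tilt at infinity. With $Lv=\Delta v-\frac12x\cdot Dv$ we obtain
\[
\sum_i\int|Dv^i|^2\rho=1,\qquad\sum_i\int|Lv^i|^2\rho\le\frac12-\eps .
\]
After subtracting its Gaussian mean, each $v=v^i$ satisfies the Poincar\'e inequality $\int|v|^2\rho\le2\int|Dv|^2\rho$. Since $\int|Dv|^2\rho=-\int\langle v,Lv\rangle\rho$, it follows that $\int|Lv|^2\rho\ge\frac12\int|Dv|^2\rho$. This is a contradiction.
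\end{proof}

\section{The backward limit of an ancient solution}\label{sec-limit}

We say that a function of $\sigma$ \emph{decays rapidly} if it is $O(e^{q\sigma})$ as $\sigma\to-\infty$, for every $q$.

\begin{prop}\label{prop-decay}
The functions $G(\sigma)$ and $\int_\sigma^{\sigma+1}(D+E)$ decay rapidly.
\end{prop}

\begin{proof}
All inequalities below hold for sufficiently negative $\sigma$. By Lemmas \ref{lem-G} and \ref{lem-gap},
\[
G'\le-\eps D+2\eps E+\xi .
\]
By \eqref{GE} we have $2E\le\frac4cG+D+C\xi$. Taking $\eps=bc/4$, we get
\[
G'\le bG+C\xi .
\]
Lemma \ref{lem-G} shows that $\limsup_{\sigma\to-\infty}e^{-b\sigma}G\le0$. Integrating from $-\infty$, we obtain
\[
G(\sigma)\le Ce^{b\sigma}\int_{-\infty}^\sigma e^{-bs-s^2/5}\,ds .
\]
So the positive part of $G$ decays rapidly.

Next let $q\ge1/c$, and use \eqref{GE} with $\eps=1/(2q)$. It gives
\begin{equation}\label{two}
\frac12E\le\frac Gc+\frac12D+C\xi,\qquad D\ge-2q(G+2\xi).
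\end{equation}
At times when $G<0$ it follows that
\[
G'\le-\tfrac12D+C\xi\le qG+C_q\xi .
\]
Hence the negative part $G_-$ satisfies $(e^{-q\sigma}G_-)'\ge-C_qe^{-q\sigma}\xi$ almost everywhere. Integrating from $\sigma$ to a fixed time shows that $e^{-q\sigma}G_-$ is bounded. Thus $G$ decays rapidly.

Finally $D=\frac12E-G'$, so \eqref{two} gives $\frac12D\le G/c-G'+C\xi$. Integrating over $[\sigma,\sigma+1]$ proves the assertion for $D$, and \eqref{two} then proves it for $E$.
\end{proof}

We will use the weighted form of the monotonicity formula \cite[Ch.~4]{Ec1}. If $f\ge0$ is a convex Lipschitz function on $\R^{n+k}$, then $(\partial_t-\Delta)f\le0$ on $M_t$. Consequently, for $X_0\in M_{t_0}$ and $t<t_0$,
\begin{equation}\label{mean}
f(X_0)\le\int_{M_t}f(X)\,\frac{e^{-|X-X_0|^2/4(t_0-t)}}{(4\pi(t_0-t))^{n/2}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-codim}]
By Proposition \ref{prop-decay}, the $L^2$ norm of $Du^i$ on $B_{2R}\times[\sigma,\sigma+1]$ decays rapidly. All derivatives of $u^i$ are bounded on this set. By interpolation, $\sup_{B_R}(|Du^i|+|D^2u^i|)$ decays rapidly.

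The unscaled functions $U^i(x,t)=\sqrt{-t}\,u^i(x/\sqrt{-t},\sigma)$ satisfy $U^i_t=g^{ab}U^i_{ab}$. Hence $|DU^i|+|U^i_t|\le C(R,q)|t|^{-q}$ for $|x|<R\sqrt{-t}$. It follows that $U^i(0,t)$ has a limit $a_i$ as $t\to-\infty$, and that \eqref{rate} holds.

It remains to confine the whole solution. Fix a unit vector $v\in\R^k$ and put
\[
f=\big(\langle y,v\rangle-\max_i\langle a_i,v\rangle\big)_+,\qquad\bar f(X)=e^{\sigma/2}f(e^{-\sigma/2}X).
\]
On $\bar M_\sigma$ we have $\bar f\le C(1+|x|)$ and $|\nabla\bar f|\le|\nabla y|$. The first variation formula for the field $\bar f^2\rho\,(x,0)$ gives
\begin{align*}
\int_{\bar M_\sigma}\Big(\frac{|x|^2}2-n\Big)\bar f^2\rho
&\le\int_{\bar M_\sigma}\Big(2\bar f|\nabla\bar f|+\bar f^2\Big|H+\frac{x^\perp}2\Big|\Big)|x|\rho\\
&\le C(\sqrt E+\sqrt D).
\end{align*}
Over $\{|x|^2\le2n+2\}$ the function $\bar f$ decays rapidly, by \eqref{rate}. By Proposition \ref{prop-decay} there are times $\sigma_j\to-\infty$ along which $D+E$ decays rapidly. Therefore $\int_{\bar M_{\sigma_j}}\bar f^2\rho$ decays rapidly.

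Let $X_0\in M_{t_0}$. After rescaling, the kernel in \eqref{mean} is at most $Ce^{-|x|^2/6}$ for large $j$. By the Cauchy--Schwarz inequality,
\[
f(X_0)\le Ce^{-\sigma_j/2}\Big(\int_{\bar M_{\sigma_j}}\bar f^2\rho\Big)^{1/2}\longrightarrow0 .
\]
Thus $f=0$ on every $M_{t_0}$. Since $v$ is arbitrary, $M_{t_0}\subset\R^n\times\operatorname{conv}\{a_1,\dots,a_m\}$.
\end{proof}

\section{Embedded hypersurfaces}\label{sec-emb}

In this section $M_t$ satisfies the hypotheses of Theorem \ref{thm-main} and has at least one flat blow-down. We will show that \eqref{growth} holds with $\alpha=\frac12$.

\begin{lem}\label{lem-allflat}
Every blow-down is flat.
\end{lem}

\begin{proof}
The blow-downs form a compact connected set of measures, since they are the limit points of a continuous precompact path. They have uniform local curvature bounds. Their local sheets are ordered, so any two coincide or are disjoint by the strong maximum principle. Thus their supports are smooth embedded shrinkers. The flat blow-downs form a closed subset, and it suffices to show that this subset is open.

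Let $\Sigma_j$ be the supports of blow-downs which converge to a flat one. Over any ball in the limiting hyperplane, $\Sigma_j$ is eventually a union of disjoint graphs tending smoothly to zero. Suppose there are at least two. By the Harnack inequality their normalized difference subconverges to a positive solution of
\[
\Delta w-\tfrac12x\cdot Dw+\tfrac12w=0\qquad\text{on }\R^n .
\]
Testing with $\zeta^2\rho/w$ gives $\frac12\int\zeta^2\rho\le\int|D\zeta|^2\rho$ for all $\zeta\in C_c^\infty(\R^n)$. This is false for cutoff functions tending to one.

So there is only one graph, and the Gaussian area of $\Sigma_j$ tends to one. By the local regularity theorem \cite{Br,Wh}, a smooth shrinker with Gaussian area sufficiently close to one is a hyperplane.
\end{proof}

For large $r$ put
\[
\mathcal M_r=B_r\cap\bigcup_{-r^2\le t\le0}M_t,\qquad
\beta(r)=\min_{|v|=1}\ \sup_{X\in\mathcal M_r}\frac{|\langle X,v\rangle|}r ,
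\]
and let $v_r$ be a minimizer. We have $\beta(r)\to0$ as $r\to\infty$. This follows from Lemma \ref{lem-allflat} and from \eqref{mean}, applied to $f=|\langle X,v\rangle|$ at time $-2r^2$.

The set $r^{-1}\mathcal M_r$ contains $n$ almost orthogonal vectors of length close to $\frac12$. Therefore
\begin{equation}\label{turn}
\min_\pm|v_{2r}\pm v_r|\le C(\beta(r)+\beta(2r)).
\end{equation}

\begin{lem}\label{lem-sublinear}
We have $\beta(r)\le Cr^{-1/2}$ for large $r$.
\end{lem}

\begin{proof}
Let $\beta^*(r)=\sup_{s\ge r}\beta(s)$. It suffices to show that $3\beta^*(r)\le\beta^*(r/9)$ for large $r$. Suppose this fails along a sequence $r_j\to\infty$. Choose $s_j\ge r_j$ with $\eps_j:=\beta(s_j)\ge\frac12\beta^*(r_j)>0$. Then
\begin{equation}\label{select}
\beta(s)\le2\eps_j\quad\text{for }s\ge s_j,\qquad\beta(s_j/9)\le6\eps_j .
\end{equation}
Rescale parabolically so that $s_j$ becomes $1$, and rotate so that $v_{s_j}$ is vertical. By \eqref{turn} and \eqref{select}, the rescaled solutions satisfy
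\begin{equation}\label{LlogL}
|y|\le C\eps_jL\log(2L)\qquad\text{on }\mathcal M_L,\quad L\ge1 .
\end{equation}

Over compact subsets of $\R^n\times(-\infty,0)$ they consist of $m$ ordered graphs $u^i_j$. A subsequence of $u_j^i/\eps_j$ converges smoothly to ancient solutions of the heat equation. These have subquadratic growth by \eqref{LlogL}, so they are affine functions of $x$. Since they are ordered, they have a common gradient. We write them as $d_i+\langle p,x\rangle$ and put $d=\max_i|d_i|$.

Apply \eqref{mean} at time $-2$ to the convex function
\[
f=\big(|\eps_j^{-1}y-\langle p,x\rangle|-d\big)_+ .
\]
The integral tends to zero uniformly for $X_0\in\mathcal M_1$, its tail being controlled by \eqref{LlogL}. Hence $|y-\eps_j\langle p,x\rangle|\le(d+o(1))\eps_j$ on $\mathcal M_1$. The definition of $\eps_j$ as a minimum now gives $d\ge1$.

On the other hand, $\mathcal M_{1/9}$ contains the points $(0,u_j^i(0,-\frac1{81}))$, and the minimizing vector at scale $\frac19$ tends to the vertical. So $\beta(s_j/9)\ge(9d-o(1))\eps_j$. This contradicts \eqref{select}.
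\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that some blow-down is flat. By Lemma \ref{lem-sublinear} and \eqref{turn}, with a suitable choice of signs, the vectors $v_{2^l}$ converge to a unit vector $v$, and $|v_{2^l}-v|\le C2^{-l/2}$. Hence $|\langle X,v\rangle|\le Cr^{1/2}$ on $\mathcal M_r$ for all large $r$.

After a rotation taking $v$ to the vertical, this is \eqref{growth} with $\alpha=\frac12$. Theorem \ref{thm-codim} with $k=1$ gives the second alternative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-slab}]
If one blow-down is flat, the solution lies in a slab by Theorem \ref{thm-main}. Conversely, if the solution lies in a slab, every blow-down is a multiple of the parallel hyperplane through the origin. Its multiplicity is the limit of the Gaussian areas of $\bar M_\sigma$, so the blow-down is unique.
\end{proof}

\end{document}
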